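# A short proof that isomorphism of ω-automatic trees of finite height is not analytical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuske, Liu and Lohrey proved that second-order arithmetic reduces to the isomorphism problem for ω-automatic trees of finite height. We prove this with three short lemmas, using only Skolemization and the closure properties of Büchi automata. Matiyasevich's theorem is not needed. The proof also gives more: the problem for height $h\ge3$ is $\Pi^1_{2h-4}$-hard. A separate final section discusses optimality and corrects a published upper bound.

## 1. Results

### Previous work

Hjorth, Khoussainov, Montalbán and Nies [2] showed that isomorphism of ω-automatic structures is not $\Sigma^1_2$. The main theorem of Kuske, Liu and Lohrey [3] is that second-order arithmetic reduces to isomorphism of injectively ω-automatic trees of finite height. More precisely, isomorphism with a suitable fixed tree is

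- $\Pi^1_1$-hard at height $3$;
- $\Pi^1_{h-3}$-hard, and likewise $\Sigma^1_{h-3}$-hard, at height $h\ge4$.

I know of no other proof and no better lower bounds. Section numbers of [3] refer to the arXiv version.

### What is proved here

**Theorem 1 (ZFC).** Let $h\ge3$. From a $\Pi^1_{2h-4}$ formula $\psi(e)$ one can compute an injectively ω-automatic tree $S$ of height $h$, and from $\psi$ and $e\in\mathbb N$ an injectively ω-automatic tree $S_e$ of height at most $h$, such that
$$S_e\cong S\iff\psi(e).$$
The construction is uniform in $h$.

**Corollary 2.**

(a) For each $h\ge3$ there is a tree of height $h$ whose set of injective presentations is $\Pi^1_{2h-4}$-hard.

(b) The second-order theory of $(\mathbb N,+,\times)$ many-one reduces to isomorphism of injectively ω-automatic trees of finite height. In particular, this problem is not analytical.

*Proof.* For (a), let $\psi$ define a complete set. For (b), every second-order sentence can be effectively written in $\Pi^1_{2k}$ form for some $k\ge1$, and the analytical hierarchy is strict [6]. ∎

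Since $2h-4>h-3$, and $2h-4=2$ for $h=3$, this implies all the lower bounds listed above.

### Comparison and credit

The proof in [3] derives a Diophantine normal form from oracle machines and Matiyasevich's theorem. It then builds several families of trees and presents them by counting automaton runs and unfolding acyclic graphs. Height 3 needs a second construction, and [3, §6] remarks that this construction could not be iterated.

I keep several ideas from [3, 4]: polynomial values as numbers of leaves, duplication to erase multiplicities, padding with all possible failures, and labelling a tree by a real. Two new steps give the simplification.

1. Functions are coded by block lengths, so that a single position displays both $n$ and $f(n)$ as counts. Ordinary Skolem form can then replace the Diophantine normal form.
2. The failures at each level are generated by deleting one label, so they never have to be classified. A single induction step handles a whole $\forall\exists$ block at every height.

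## 2. Conventions

A *word* is an ω-word over a finite alphabet. A tuple of words is read as a word over the product alphabet, and the empty tuple as a fixed word. *Regular* means accepted by a Büchi automaton. Regular relations are effectively closed under disjoint unions and first-order definitions [8].

Trees and forests are partial orders, with roots minimal. A forest is *injectively ω-automatic*, or *regular* for short, if its domain and order are regular. General ω-automatic presentations also allow a quotient by a regular congruence, so our lower bounds apply to them too.

We identify numbers $n\in\mathbb N$ and functions $f\in\mathbb N^{\mathbb N}$ with their codes
$$1^n0^\omega\qquad\text{and}\qquad 0^{f(0)}\,1\,0^{f(1)}\,1\,0^{f(2)}\,1\cdots .$$
Both codings are bijections onto regular sets. We use the injective polynomial $\langle a,b\rangle=(a+b)^2+a$, with $\langle a\rangle=a$ and $\langle a_1,\dots,a_d\rangle=\langle a_1,\langle a_2,\dots,a_d\rangle\rangle$. Write $\mathfrak c=2^{\aleph_0}$.

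Formulas use $0,1,+,\times,=$, number variables and unary function variables. A $\Pi^1_m$ formula has $m$ alternating function quantifiers, starting with $\forall$, followed by a first-order formula. A formula is *universal* if it has the form $\forall n_1\cdots\forall n_r\,\theta$, where the $n_j$ are number variables and $\theta$ is quantifier-free.

## 3. Proof of Theorem 1

Every construction in this section is effective.

### 3.1 Sets as trees

Let $V_1=\mathbb N$, and let $V_{h+1}$ consist of the subsets of $V_h$ of size at most $\mathfrak c$. For $a\in V_h$ define a tree $T_h(a)$ of height at most $h$:

- $T_1(n)$ is a root with $n$ children, all leaves.
- $T_{h+1}(s)$ is a root whose immediate subtrees are $\mathfrak c$ copies of $T_h(a)$ for each $a\in s$.

By induction on $h$,
$$T_h(a)\cong T_h(b)\iff a=b.\tag{1}$$

Let $D$ be a regular set. A map $F:D\to V_h$ is *presentable* if some regular forest has $D$ as its set of roots and a copy of $T_h(F(u))$ at each root $u$. A map $F:D\to\mathbb N$ is a *count* if $F(u)=|\{v:R(u,v)\}|$ for some regular relation $R$.

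**Lemma 3.**

(a) Every count is presentable. A polynomial over $\mathbb N$ in counts on $D$ is again a count.

(b) For $1\le i\le r$, let $F_i:D_i\to V_h$ be presentable and let $R_i\subseteq D\times D_i$ be regular. Then
$$u\mapsto\bigcup_{i}\{F_i(v):R_i(u,v)\}$$
is a presentable map $D\to V_{h+1}$.

*Proof.* (a) Give $u$ the children $(u,v)$ with $R(u,v)$. Constants are clearly counts. For a sum, take the disjoint union of the two sets of witnesses $v$. For a product, take pairs of witnesses.

(b) Let the forest $H_i$ present $F_i$. Above each $u\in D$ put all tuples $(u,i,c,w)$ such that $c\in\{0,1\}^\omega$ and $w$ is a node of $H_i$ whose root $v$ satisfies $R_i(u,v)$. Order tuples with the same $u,i,c$ as in $H_i$. This forest is regular.

The immediate subtrees at $u$ are $\mathfrak c$ copies of $T_h(F_i(v))$ for each pair $(i,v)$ with $R_i(u,v)$. There are at most $\mathfrak c$ such pairs, so each isomorphism type that occurs does so exactly $\mathfrak c$ times. ∎

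From now on we can work with sets instead of trees.

### 3.2 Tests

Write $\varphi(x;p)$ for a formula whose free variables are split into a tuple $x$ of function variables, the *label*, and a tuple $p$ of further variables of either sort.

**Definition.** An *$h$-test* for $\varphi(x;p)$ consists of presentable maps $U(x)$, $F(x,p)$ and $G(q)$ into $V_h$, where $q$ ranges over some regular set. Writing $\mathcal G$ for the range of $G$, we require:

- **(T1)** $U$ is injective and takes no value in $\mathcal G$.
- **(T2)** If $\varphi(x;p)$ holds, then $F(x,p)=U(x)$. Otherwise $F(x,p)\in\mathcal G$.

Thus $U(x)$ means "true, with label $x$", and every member of $\mathcal G$ means "false".

**Lemma 4.** Every universal formula $\varphi(x;p)$ has a $2$-test.

*Proof.* Working from the inside out, replace each occurrence of a term $f(t)$ by $f(n)$, where $n$ is a new universally quantified variable, and add the premise $n=t$. Now $\varphi$ is $\forall n_1\cdots\forall n_r\,\theta$, where function variables are applied only to the $n_j$, and each $n_j$ is the argument of at most one function variable.

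If $n_j$ is the argument of $f$, represent it by the position of the $(n_j+1)$-st letter $1$ in the code of $f$. Then $n_j$ is the number of $1$s before that position, and $f(n_j)$ is the length of the block of $0$s immediately before it. Represent the other $n_j$ by their usual codes.

The tuples $(x,p,\bar n)$, so represented, form a regular set. On this set every number variable, and every term $f(n_j)$ in $\theta$, is a count whose witnesses are positions. By Lemma 3(a), every term in $\theta$ is a count.

The formula $\theta$ is a Boolean combination of equations between terms $t_1,\dots,t_d$. So it says that $(t_1,\dots,t_d)\in B$, where $B\subseteq\mathbb N^d$ is defined by a Boolean combination of equalities between coordinates. Both $B$ and $\mathbb N^d\setminus B$ are regular. For $x=(x_1,\dots,x_m)$ put
$$
\begin{aligned}
U(x)&=\{\langle0,\bar a\rangle:\bar a\in B\}\cup\{\langle i,n,x_i(n)\rangle:1\le i\le m,\ n\in\mathbb N\},\\
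F(x,p)&=U(x)\cup\{\langle0,t_1,\dots,t_d\rangle:\bar n\in\mathbb N^r\},\\
G(s,\bar a)&=\{s(n):n\in\mathbb N\}\cup\{\langle0,\bar a\rangle\}
\qquad(s\in\mathbb N^{\mathbb N},\ \bar a\in\mathbb N^d\setminus B).
\end{aligned}
$$
These maps are presentable by Lemma 3, with $n$ represented as above by a position in $x_i$ or in $s$.

The set $U(x)$ determines $x$. It contains no $\langle0,\bar a\rangle$ with $\bar a\notin B$, whereas every value of $G$ does. This proves (T1).

If $\varphi(x;p)$ holds, then $F(x,p)=U(x)$. Otherwise $F(x,p)$ contains some $\langle0,\bar a\rangle$ with $\bar a\notin B$. It then equals $G(s,\bar a)$ for any enumeration $s$ of $F(x,p)$. This proves (T2). ∎

**Lemma 5.** If $\varphi(x,y;z,p)$ has an $h$-test, then $\forall y\,\exists z\,\varphi$ has an $(h+1)$-test with label $x$.

*Proof.* Let $(U,F,G)$ be the given test, and let $w$ range over the same set as $y$. Put
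$$
\begin{aligned}
U'(x)&=\mathcal G\cup\{U(x,y):y\text{ arbitrary}\},\\
F'(x,p)&=\mathcal G\cup\{F(x,y,z,p):y,z\text{ arbitrary}\},\\
G'(x,p,w)&=\mathcal G\cup\{F(x,y,z,p):y\ne w,\ z\text{ arbitrary}\}.
\end{aligned}
$$
These maps are presentable by Lemma 3(b). Fix $x,p$ and let $Y=\{y:\exists z\,\varphi(x,y;z,p)\}$. By (T2) for the given test,
$$
\begin{aligned}
F'(x,p)&=\mathcal G\cup\{U(x,y):y\in Y\},\\
G'(x,p,w)&=\mathcal G\cup\{U(x,y):y\in Y\setminus\{w\}\}.
\end{aligned}
$$
If every $y$ lies in $Y$, then $F'(x,p)=U'(x)$. Otherwise $F'(x,p)=G'(x,p,w)$ for any $w\notin Y$. This proves (T2).

By (T1) for the given test, $U(x,y)\in U'(x')$ holds exactly when $x=x'$. So $U'$ is injective. For the same reason, $U(x',w)$ belongs to $U'(x')$ but not to $G'(x,p,w)$, for all $x',x,p,w$. So no value of $U'$ is a value of $G'$. This proves (T1). ∎

### 3.3 Conclusion

Let $k=h-2\ge1$ and let $\psi(e)$ be $\Pi^1_{2k}$. Skolemize its first-order part, using $\langle\cdots\rangle$ to make the Skolem functions unary and terms $g(0)$ for Skolem constants. The last function quantifier of $\psi$ is existential, so the Skolem functions can join it. We obtain
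$$\psi(e)\iff\forall y_1\exists z_1\cdots\forall y_k\exists z_k\ \varphi(y_1,\dots,y_k;\,z_1,\dots,z_k,e),$$
where $\varphi$ is universal and $z_k$ is now a tuple.

Apply Lemma 4 once and Lemma 5 $k$ times. The result is an $h$-test for $\psi(e)$ with empty label. So $U$ is a single element of $V_h$, and $F(e)=U$ if and only if $\psi(e)$.

Let $S$ be the tree presenting $U$. Let $S_e$ be the tree at the root $1^e0^\omega$ of the forest presenting $F$. Both are effectively regular, and by (1), $S_e\cong S$ if and only if $\psi(e)$.

Finally, $S$ has height exactly $h$. Indeed, the initial sets $U(y_1,\dots,y_k)$ contain positive numbers, and each use of Lemma 5 adds one level above them. ∎

This completes the proof of the main theorem.

## 4. Complements on upper bounds

Nothing in this section is used above. Let $\mathrm{Iso}_h$ be the isomorphism problem for injective presentations of trees of height at most $h$.

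Part (a) below and Corollary 2 give the equivalence with second-order arithmetic under the continuum hypothesis (CH) stated in [3]. The upper bound in (b) is also stated there.

**Proposition 6.**

(a) Assume CH. From two ω-automatic presentations of trees of finite height, injective or not, one can compute a sentence of second-order arithmetic that is true exactly when the trees are isomorphic.

(b) $\mathrm{Iso}_3$ is $\Pi^1_2$-complete.

(c) If every uncountable projective set contains a perfect set, then $\mathrm{Iso}_h$ is $\Pi^1_{2h-4}$-complete for all $h\ge3$.

*Proof.* Acceptance by a Büchi automaton is arithmetical in the word and the automaton, by McNaughton's determinization theorem [8].

Work in the disjoint union of the two trees. Let $I_h(u,v)$ say that the subtrees at $u$ and $v$ have height at most $h$ and are isomorphic. Let $C(u,w)$ be the set of children $c$ of $u$ with $I_h(c,w)$. For subtrees of height at most $h+1$,
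$$I_{h+1}(u,v)\iff\forall w\ \ |C(u,w)|=|C(v,w)|.\tag{2}$$

(a) Under CH, the size of $C=C(u,w)$ is determined by the truth values of "$|C|\ge m$" for $m\in\mathbb N$ and "no sequence lists $C$". These statements are second-order definable from $I_h$. Starting from $I_0$ ("both are leaves"), (2) therefore defines every $I_h$ effectively. The heights of the given trees can be computed, since their first-order theories are uniformly decidable.

(b), (c) Hardness is Theorem 1. For the upper bounds we use the following result of [1]. Every section of a regular relation has size in $K=\mathbb N\cup\{\aleph_0,\mathfrak c\}$, and regular relations are effectively closed under "there are exactly $\kappa$", for $\kappa\in K$. As observed in [3], this makes $I_2$ arithmetical: for all $\kappa,\lambda\in K$, the two nodes must agree on having exactly $\kappa$ children with exactly $\lambda$ children.

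Now suppose that $h=2$, or that $h\ge3$ and $I_h\in\Pi^1_{2h-4}$. The set $C$ is countable or contains a perfect set. For $h=2$ this holds because $C$ is Borel, and for $h\ge3$ it is the hypothesis of (c). So $|C|$ is determined by the $\Sigma^1_{2h-3}$ statements "$|C|\ge m$" together with the statement
$$\text{“some perfect tree of finite strings has all its branches in }C\text{”.}$$
For $h\ge3$ this statement is $\Sigma^1_{2h-3}$. For $h=2$ it is $\Sigma^1_2$, and it is equivalent to the $\Pi^1_2$ statement "no sequence lists $C$". In both cases all these statements are $\Delta^1_{2h-2}$. By (2), $I_{h+1}\in\Pi^1_{2h-2}$. ∎

The hypothesis of (c) is consistent with ZFC relative to an inaccessible cardinal [7]. Under that consistency assumption, ZFC cannot prove a better lower bound for $\mathrm{Iso}_h$ in the analytical hierarchy than Theorem 1.

In [3, §7] the upper bound $\Pi^1_{2h-4}$ is stated under CH alone. However, the formula given there compares two nonzero multiplicities only when both are countable, so it does not distinguish $\aleph_0$ from $\mathfrak c$. The stated bound in fact fails under $V=L$, which implies CH.

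**Proposition 7.** If $V=L$, then $\mathrm{Iso}_4$ is $\Sigma^1_4$-hard, and hence not $\Pi^1_4$.

*Proof.* Let $\alpha(p,e)$ be any $\Pi^1_2$ formula, with $p$ a tuple of function variables, and let $A_e=\{p:\alpha(p,e)\}$. We first reduce "$A_e$ is countable" to $\mathrm{Iso}_4$.

As in §3.3, $\alpha$ has a $3$-test $(U,F,G)$ with empty label. Let $W$ be a root whose immediate subtrees are $\aleph_0$ copies of $T_3(U)$ and $\mathfrak c$ copies of each $T_3(G(q))$. Form $W_e$ by adding one immediate subtree $T_3(F(p,e))$ for each $p$.

Both trees are effectively regular. Use the construction of Lemma 3(b), letting the copy index $c$ range over $\mathbb N$, over $\{0,1\}^\omega$, or over a singleton, as appropriate. In $W_e$ the tree $T_3(U)$ has multiplicity $\aleph_0+|A_e|$, and all other multiplicities are as in $W$. So $W_e\cong W$ if and only if $A_e$ is countable.

Now assume $V=L$. By the Gödel–Addison theorem [5, 5A and 8F], $\mathbb N^{\mathbb N}$ has a wellorder $\prec$ of type $\omega_1$ such that $\Sigma^1_2$ and $\Pi^1_2$ are closed under $\forall a\prec b$ and $\exists a\prec b$. Every countable set is $\prec$-bounded.

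Let $E\subseteq\mathbb N$ be $\Sigma^1_4$. Write $e\notin E\iff\forall a\exists b\,\psi(a,b)$ with $\psi\in\Pi^1_2$, suppressing the parameter $e$. Put
$$\psi^*(a,b)\ :\iff\ \forall a'\prec a\ \exists b'\prec b\ \psi(a',b').$$
The set $J_e=\{a:\exists b\,\psi^*(a,b)\}$ is all of $\mathbb N^{\mathbb N}$ if $e\notin E$. It is bounded, hence countable, if $e\in E$.

Write the $\Pi^1_2$ formula $\psi^*(a,b)$ as $\forall c\,\chi(a,b,c)$ with $\chi\in\Sigma^1_1$. Define
$$
\begin{aligned}
\rho(a,b,s)\ &:\iff\ \forall b'\prec b\ \exists c\prec s\ \neg\chi(a,b',c),\\
\alpha(a,b,s)\ &:\iff\ \psi^*(a,b)\wedge\rho(a,b,s)\wedge\forall s'\prec s\ \neg\rho(a,b,s').
\end{aligned}
$$
Then $\rho$ is $\Delta^1_2$, so $\alpha$ is $\Pi^1_2$. The formula $\alpha$ says that $b$ is the least witness to $a\in J_e$, and that $s$ is least such that every earlier $b'$ has a counterexample below $s$.

So each $a\in J_e$ has exactly one pair $(b,s)$ satisfying $\alpha$, and the other $a$ have none. Hence $|A_e|=|J_e|$, and $W_e\cong W$ if and only if $e\in E$. ∎
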